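# A Short Proof of the Hardness of Detecting Odd Abelian Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radoszewski, Rytter, Straszyński, Waleń and Zuba [ESA 2021] proved that detecting an Abelian square factor of odd half-length is 3SUM-hard over alphabets of size $\omega(1)$, and gave explicit exponents for constant alphabets. We give a short deterministic reduction that proves both statements. It needs no progression-free sets, Abelian-square-free strings, Chinese remaindering or equalizer gadgets. The three terms of a sum are placed in three parts of a string, and one inequality forces an Abelian square to be aligned with them. The exponent for constant alphabets improves from $2-\frac{6}{k+3}$ with $k+14$ letters to $2-\frac{4}{k+2}$ with $k+5$ letters.

## 1 Introduction

**Abelian squares.** We write $V\cong W$ if every letter occurs equally often in the strings $V$ and $W$. A nonempty string $VW$ with $V\cong W$ is an *Abelian square* (*Ab-square*), and it is *odd* if $|V|$ is odd. The problem studied here is whether a given string of length $n$ has an odd Ab-square among its factors (contiguous substrings).

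**Example.** The string $\mathtt{abc\,cab}$ is an odd Ab-square. The string $\mathtt{abababab}$ contains Ab-squares, but no odd one: two adjacent factors of the same odd length have different numbers of $\mathtt a$'s.

**3SUM problem.** In 3SUM we look for distinct elements $a,b,c$ with $a+b=c$ in a set of $n$ integers. A problem is *3SUM-hard* if any $O(n^{2-\varepsilon})$-time algorithm for it can be turned into an $O(n^{2-\varepsilon'})$-time algorithm for 3SUM, where $\varepsilon,\varepsilon'>0$ are constants. The model is the word RAM.

Alman and Vassilevska Williams [2] recently refuted the conjecture that 3SUM has no such algorithm. A statement ending in "unless the 3SUM conjecture fails" is therefore now true for a trivial reason, and its content lies in the reduction behind it. We make no use of [2]. We prove an explicit reduction, which transfers running times with any exponent from odd Ab-squares to the convolution version of 3SUM.

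**Our results.**

- We reprove the main theorem of Radoszewski et al. [13]. Detecting an odd Ab-square is 3SUM-hard over alphabets of size $\omega(1)$, and over $k+14$ letters an $O(n^{2-6/(k+3)-\varepsilon})$-time algorithm yields a strongly subquadratic algorithm for 3SUM.
- For $k\ge3$, the same conclusion follows already from an $O(n^{2-4/(k+2)-\varepsilon})$-time algorithm over $k+5$ letters.
- With little extra work we recover the other hardness results of [13], on centers of Ab-squares, double arithmetic progressions and additive squares.

The proof of the first two items occupies Sections 2–4. Its only external ingredient is the standard hardness of convolution 3SUM, which is also the starting point of [13].

**Related work.** The only earlier proof we know is that of [13]. It first reduces convolution 3SUM to finding special double arithmetic progressions, using divide and conquer and partitions into progression-free sets. It then encodes numbers by their residues modulo primes and corrects the wrap-around with equalizer gadgets. Finally, it interleaves the text with a string built from Keränen's Ab-square-free word [11] and excludes misplaced squares by case analysis. Fischer, Kaliciak and Polak [9] later derandomized the range reduction on which this proof relies.

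Several of our ingredients are known. Expressing convolution 3SUM through letter counts goes back to Amir et al. [3]. Replacing numbers by digit vectors and guessing the carries appears in Abboud, Lewi and Williams [1] and, for jumbled indexing, in Goldstein et al. [10]. Chan and Lewenstein [7] make sequences monotone by adding a linear function. From [13] we take the view of an Ab-square as an arithmetic progression of letter-count vectors, and the use of extra letters to control position and parity. What is new is the layout of the string in Section 3 and the argument that aligns the squares.

**Our techniques.** We turn the input into an increasing sequence of vectors with three parts $A,B,C$, in which we seek a solution of $a+c=2b$. The string spells out the differences of consecutive vectors. Marker letters force a relevant Ab-square to begin in the first part, have its center in the second, and end in the third.

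Two more letters, $\uparrow$ and $\downarrow$, define a height. Differences are written as hills in the outer parts and as valleys in the middle part. The height at the center of an Ab-square is the average of the heights at its ends, so all three heights must be zero. This happens only at positions that represent input vectors. Lastly, we eliminate all irrelevant odd Ab-squares by the alternation seen in the example above.

## 2 From Conv3SUM to chains of vectors

We write $[a,b]$ for the set of integers from $a$ to $b$.

> **Conv3SUM**
>
> **Input:** Integers $x_1,\dots,x_N\in[-U,U]$, where $N,U\ge2$.
>
> **Output:** Are there $i\ne j$ with $i+j\le N$ and $x_i+x_j=x_{i+j}$?

**Fact 1** ([12, 4, 3]; see [6, 9] for deterministic versions). *If Conv3SUM with $U=N^2$ can be solved in $O(N^{2-\varepsilon})$ time for some $\varepsilon>0$, then 3SUM can be solved in $O(n^{2-\varepsilon'})$ time for some $\varepsilon'>0$.*

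Fix $k\ge1$ and number the coordinates of $\mathbb Z^{k+1}$ from $0$ to $k$. We write $u\prec v$ if $u_0<v_0$ and $u_t\le v_t$ for all $t\in[1,k]$. A *chain* is a sequence of vectors that increases with respect to $\prec$. Its *span* is the sum of the coordinates of its last vector minus the corresponding sum for its first vector.

> **ChainAP**
>
> **Input:** A chain in $\mathbb Z^{k+1}$, divided into three nonempty consecutive parts $A,B,C$.
>
> **Output:** Are there $a\in A$, $b\in B$, $c\in C$ with $a+c=2b$?

**Lemma 2.** *An instance of Conv3SUM reduces to a disjunction of $O(2^k\log N)$ instances of ChainAP. Each has span at least $N$ and at most $O(kNU^{1/k})$, and is computed in $O(kNU^{1/k})$ time.*

*Proof.* Let $D=\lceil U^{1/k}\rceil$. Each $x\in[-U,U]$ has a unique representation
$$x=\sum_{t=1}^k d_t(x)D^{t-1},\qquad d_1(x),\dots,d_{k-1}(x)\in[0,D-1],\quad d_k(x)\in[-D,D].$$
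Put $d(x)=(d_1(x),\dots,d_k(x))$. Let $\Gamma$ consist of the $2^{k-1}$ vectors $\gamma$ given by $\gamma_t=De_t-e_{t-1}$, where $e_0=e_k=0$ and $e_1,\dots,e_{k-1}\in\{0,1\}$. For $x,y,z\in[-U,U]$ we have
$$x+y=z\iff d(x)+d(y)=d(z)+\gamma\ \text{ for some }\gamma\in\Gamma. \tag{1}$$
For $(\Rightarrow)$, take $e_1,\dots,e_{k-1}$ to be the carries in the base-$D$ addition of $x$ and $y$. For $(\Leftarrow)$, note that $\sum_t\gamma_tD^{t-1}=0$.

For $p\in\mathbb Z$ and $w\in\mathbb Z^k$ define
$$\langle p,w\rangle=(p,\ 4Dp+w_1,\ \dots,\ 4Dp+w_k).$$
This map is linear and injective. If $p<p'$ and all entries of $w,w'$ lie in $[-2D,2D]$, then $\langle p,w\rangle\prec\langle p',w'\rangle$.

For $\ell\in[0,\lfloor\log_2N\rfloor]$, let $I_\ell$ and $J_\ell$ be the sets of indices in $[1,N]$ whose bit $\ell$ is $0$ and $1$, respectively. Both sets are nonempty. For every $\ell$ and every $\gamma\in\Gamma$ we create the instance
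$$\begin{aligned}
A&=\{\langle 2i,\ 2d(x_i)\rangle : i\in I_\ell\},\\
B&=\{\langle 4N+s,\ d(x_s)+\gamma\rangle : s\in[1,N]\},\\
C&=\{\langle 8N+2j,\ 2d(x_j)\rangle : j\in J_\ell\}.
\end{aligned}$$
The first arguments are distinct and lie in $[2,2N]$, $[4N+1,5N]$ and $[8N+2,10N]$, respectively. All entries of the second arguments lie in $[-2D,2D]$. Hence the vectors form a chain, whose span is at least $N$ and at most $O(kDN)$.

By linearity and injectivity, the vectors indexed by $i,s,j$ satisfy $a+c=2b$ exactly when
$$i+j=s\quad\text{and}\quad d(x_i)+d(x_j)=d(x_s)+\gamma.$$
Two indices are distinct exactly when, for some $\ell$, one lies in $I_\ell$ and the other in $J_\ell$. Since Conv3SUM is symmetric in $i$ and $j$, the lemma follows from (1). ∎

## 3 From chains to strings

We use the letters $\mathtt a_1,\dots,\mathtt a_k,\uparrow,\downarrow$ and two *markers*, $\#$ and $\star$. For a vector $w\succ0$ define
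$$\mathit{Hill}(w)={\uparrow}^{w_0}\,\mathtt a_1^{w_1}\cdots\mathtt a_k^{w_k}\,{\downarrow}^{w_0},\qquad
\mathit{Valley}(w)={\downarrow}^{w_0}\,\mathtt a_1^{w_1}\cdots\mathtt a_k^{w_k}\,{\uparrow}^{w_0}.$$

Given an instance of ChainAP, we go through the pairs $u\prec v$ of consecutive vectors in order, and for each pair we write

- $\mathit{Hill}(v-u)$, if both vectors are in $A$ or both are in $C$;
- $\mathit{Valley}(v-u)$, if both are in $B$;
- $\#\,\mathit{Hill}(v-u)\,\star$, if they are in different parts.

The result has the form
$$S\;=\;X\ \#\,G\,{\star}\ Y\ \#\,H\,{\star}\ Z,$$
where $X$ and $Z$ are concatenations of hills, $Y$ is a concatenation of valleys, and $G,H$ are single hills. The length of $S$ is at least the span and at most twice the span plus $4$.

A *cut* $p\in[0,|S|]$ is the place after the first $p$ letters of $S$. The cuts of a factor include its two ends. The *height* $h(p)$ is the number of $\uparrow$'s minus the number of $\downarrow$'s before the cut $p$. The *anchor* of a vector of the chain is the cut at which the construction reaches that vector. Thus the anchors of $A$, $B$ and $C$ are the boundaries of the hills or valleys in $X$, $Y$ and $Z$, respectively. An empty $X$, $Y$ or $Z$ has a single anchor.

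**Observation 3.**

(a) *Between the anchors of vectors $u\prec v$, each of $\uparrow,\downarrow$ occurs $v_0-u_0$ times, and $\mathtt a_t$ occurs $v_t-u_t$ times.*

(b) *We have $h\ge0$ on the cuts of $X$ and $Z$, and $h\le0$ on the cuts of $Y$. Among these cuts, exactly the anchors have height $0$.*

Part (a) holds because the differences telescope. Part (b) holds because each hill or valley has total height change zero, while the height is strictly positive inside a hill and strictly negative inside a valley.

**Example.** Let $k=1$, $A=\{(0,0),(1,1)\}$, $B=\{(2,1),(3,3)\}$ and $C=\{(4,3),(5,5)\}$. The solution $(1,1)+(5,5)=2\cdot(3,3)$ gives the Ab-square whose halves are marked below:
$$S={\uparrow}\mathtt a{\downarrow}\ \ \underbrace{\#{\uparrow}{\downarrow}{\star}\ \ {\downarrow}\mathtt{aa}{\uparrow}}\ \ \underbrace{\#{\uparrow}{\downarrow}{\star}\ \ {\uparrow}\mathtt{aa}{\downarrow}}.$$

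**Lemma 4.** *The instance of ChainAP has a solution if and only if some Ab-square factor of $S$ contains a marker. Every such Ab-square has exactly one $\#$ in each half, and its center is an anchor of $B$.*

*Proof.* $(\Rightarrow)$ Let $a+c=2b$. Consider the factor between the anchors of $a$ and $b$, and the factor between the anchors of $b$ and $c$. Each contains one $\#$ and one $\star$. Since $b-a=c-b$, they also agree on all other letter counts, by Observation 3(a).

$(\Leftarrow)$ Consider an Ab-square containing a marker, and let the cuts $p<q<r$ be its start, center and end. Every letter occurs in it an even number of times, and the markers of $S$ come in the order $\#,\star,\#,\star$. So the Ab-square contains all four markers, the first two in its left half and the last two in its right half. Therefore $p$, $q$ and $r$ are cuts of $X$, $Y$ and $Z$, respectively.

The halves have the same numbers of $\uparrow$'s and of $\downarrow$'s, so $h(q)-h(p)=h(r)-h(q)$. By Observation 3(b),
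$$0\;\le\;h(p)+h(r)\;=\;2h(q)\;\le\;0. \tag{2}$$
Hence all three heights are zero, and $p,q,r$ are the anchors of some $a\in A$, $b\in B$, $c\in C$. Observation 3(a) now gives $b-a=c-b$. ∎

## 4 Detecting odd Ab-squares

### 4.1 Fixing the parity

Let $\Diamond$ be a new letter. Define a morphism $\varphi$ by $\varphi(\#)=\#$ and $\varphi(\mathtt x)=\mathtt x\Diamond$ for every other letter $\mathtt x$ of $S$.

**Lemma 5.** *The string $\varphi(S)$ contains an odd Ab-square if and only if some Ab-square factor of $S$ contains a marker.*

*Proof.* $(\Leftarrow)$ Let $VW$ be such an Ab-square, with halves $V$ and $W$. By Lemma 4, each half has exactly one $\#$. Then $\varphi(V)\cong\varphi(W)$, and both strings have the odd length $2|V|-1$.

$(\Rightarrow)$ In a factor of $\varphi(S)$ without $\#$, the letter $\Diamond$ occupies exactly every second position. If such a factor has two halves of odd length, their numbers of $\Diamond$'s differ by one. So every odd Ab-square in $\varphi(S)$ contains $\#$. Erasing the $\Diamond$'s from its halves gives an Ab-square factor of $S$ that contains $\#$. ∎

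### 4.2 Main result

Lemmas 2, 4 and 5 together give the reduction.

**Theorem 6.** *For every $k\ge1$, an instance of Conv3SUM can be deterministically transformed into $O(2^k\log N)$ strings over $k+5$ letters, such that the answer is yes if and only if one of the strings contains an odd Ab-square. Each string has length at least $N$ and at most $O(kNU^{1/k})$, and is computed in $O(kNU^{1/k})$ time.*

It remains to compare exponents. Parts (b) and (c) below form the main theorem of [13].

**Theorem 7.** *Let $k\ge1$ and $\alpha\ge1$ be constants. If odd Ab-squares over $k+5$ letters can be detected in $O(n^\alpha)$ time, then Conv3SUM with $U=N^2$ can be solved in $O(N^{\alpha(1+2/k)}\log N)$ time.*

*In particular, for any constant $\varepsilon>0$, a detection algorithm with any of the following running times yields strongly subquadratic algorithms for this version of Conv3SUM and for 3SUM:*

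(a) *$O(n^{2-4/(k+2)-\varepsilon})$ over $k+5$ letters, for a constant $k\ge3$;*

(b) *$O(n^{2-6/(k+3)-\varepsilon})$ over $k+14$ letters, for a constant $k\ge1$;*

(c) *$O(n^{2-\varepsilon})$ over $\sigma(n)$ letters, for a function $\sigma(n)=\omega(1)$.*

*Proof.* For the first statement, run the algorithm on the $O(\log N)$ strings of Theorem 6, each of length $O(N^{1+2/k})$.

(a) Take $\alpha=\max\{1,\frac{2k}{k+2}-\varepsilon\}$. As $k\ge3$, we have $\alpha<\frac{2k}{k+2}$, that is, $\alpha(1+2/k)<2$. Now apply Fact 1.

(b) Apply (a) with $k+9$ in place of $k$, using $\frac4{k+11}<\frac6{k+3}$.

(c) Fix $k\ge3$ with $\frac4{k+2}\le\frac\varepsilon2$. The constructed strings have length $n\ge N$, so $k+5\le\sigma(n)$ once $N$ is large enough. The argument for (a) applies with $\varepsilon/2$ in place of $\varepsilon$. ∎

**Remark.** The reduction of [13] outputs a single string. Ours can do so too, at the cost of four more letters. Keränen [11] constructed an infinite Ab-square-free word over four letters, whose prefixes can be generated in linear time. Concatenate the strings of Theorem 6, using successive letters of this word as separators. No Ab-square contains a separator, since erasing all other letters would leave an Ab-square in Keränen's word.

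For $U=N^2$ we obtain one string over $k+9$ letters, of length $O(2^kkN^{1+2/k}\log N)$. This is $N^{1+o(1)}$ whenever $k=\omega(1)$ and $k=o(\log N)$.

## 5 Centers of Ab-squares and additive squares

This section is not needed for Theorem 7. It derives the remaining hardness results of [13], and here we do use progression-free sets, that is, sets with no nonconstant three-term arithmetic progression. The next fact comes from Behrend's construction [5]; see Dudek et al. [8]. We include a proof.

**Fact 8.** *The set $[1,N]$ can be partitioned into $N^{o(1)}$ progression-free classes in $N^{1+o(1)}$ time.*

*Proof.* Let $m=\lceil\sqrt{\log_2(N+1)}\,\rceil$ and write each number with $m$ digits in base $2^m$. Classify numbers by the top bits of all their digits and by the sum of the squares of their digits. There are at most $m8^m=N^{o(1)}$ classes.

Suppose that $s+s''=2s'$ within one class. After the common top bits are cleared, neither side produces a carry. So the three digit vectors are in arithmetic progression. They have the same Euclidean norm, and hence they coincide. ∎

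**Theorem 9.** *Theorem 7(a) and (c) also hold for computing all centers of Ab-square factors, with $k+4$ letters in place of $k+5$.*

*Proof.* In Lemma 2, restrict $s$ to one class of Fact 8, trying each nonempty class in turn. This multiplies the number of instances by $N^{o(1)}$. For each instance we use the string $S$ itself.

Suppose that an Ab-square without markers is centered at an anchor of $B$. It lies within $Y$, so the heights of its ends are nonpositive and sum to zero. Both ends are therefore anchors of $B$. Counting $\uparrow$'s gives a nonconstant progression in the chosen class, a contradiction.

By Lemma 4, the instance thus has a solution exactly when some anchor of $B$ is the center of an Ab-square. The exponents are computed as before. ∎

A *double progression* in a sequence $y$ is a triple $p<q<r$ with $p+r=2q$ and $y_p+y_r=2y_q$. An *additive square* is a nonempty string of integers whose two halves have equal lengths and equal sums.

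**Theorem 10.** *Detecting a double progression and detecting an additive square are 3SUM-hard for integers of polynomial magnitude.*

*Proof.* Let $U=N^2$. We try all $N^{o(1)}$ choices of a bit $\ell$ and classes $K_1,K_2,K_3$ from Fact 8. For $i\in I_\ell\cap K_1$, $s\in K_2$ and $j\in J_\ell\cap K_3$, set
$$y_{2i}=2x_i,\qquad y_{4N+s}=x_s,\qquad y_{8N+2j}=2x_j.$$
Call these positions *active*. Following [13], we fill every other position $p\in[1,10N]$ with a large shifted square, $y_p=Q+p^2$, where $Q=401N^2$.

Let $p,q,r$ be a double progression. If it mixed active and inactive positions, then $y_p+y_r-2y_q$ would be a nonzero multiple of $Q$ plus a term of absolute value at most $400N^2$. If all three positions were inactive, this expression would equal $2(q-p)^2>0$. So all three are active.

The three ranges of active positions have diameters below $2N$ and are more than $2N$ apart. If two of $p,q,r$ were in one range, all three would be, contradicting the choice of the classes. So there is one position in each range, and the two equations read $i+j=s$ and $x_i+x_j=x_s$. Conversely, every solution of Conv3SUM appears in this way for some choice.

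Finally, as observed in [13], $y$ has a double progression exactly when its sequence of consecutive differences contains an additive square. Fact 1 completes the proof. ∎

## 6 Open problems

1. Our strings contain many Ab-squares of even half-length. The reduction therefore does not answer the question from [13] about testing Ab-square-freeness. Is there an equally short reduction from Conv3SUM to that problem?
2. With $k+5$ letters, the reduction increases the input size by a factor of about $U^{1/k}$. Can this loss be reduced substantially?

## References

[1] A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. ESA 2014. arXiv:1311.3054.

[2] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[3] A. Amir, T. M. Chan, M. Lewenstein, N. Lewenstein. On hardness of jumbled indexing. ICALP 2014. arXiv:1405.0189.

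[4] I. Baran, E. D. Demaine, M. Pătraşcu. Subquadratic algorithms for 3SUM. *Algorithmica* 50, 2008.

[5] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.

[6] T. M. Chan, Q. He. Reducing 3SUM to Convolution-3SUM. SOSA 2020.

[7] T. M. Chan, M. Lewenstein. Clustered integer 3SUM via additive combinatorics. STOC 2015. arXiv:1502.05204.

[8] B. Dudek, P. Gawrychowski, T. Starikovskaya. All non-trivial variants of 3-LDT are equivalent. STOC 2020.

[9] N. Fischer, P. Kaliciak, A. Polak. Deterministic 3SUM-hardness. ITCS 2024. arXiv:2310.12913.

[10] I. Goldstein, T. Kopelowitz, M. Lewenstein, E. Porat. How hard is it to find (honest) witnesses? ESA 2016. arXiv:1706.05815.

[11] V. Keränen. Abelian squares are avoidable on 4 letters. ICALP 1992.

[12] M. Pătraşcu. Towards polynomial lower bounds for dynamic problems. STOC 2010.

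[13] J. Radoszewski, W. Rytter, J. Straszyński, T. Waleń, W. Zuba. Hardness of detecting Abelian and additive square factors in strings. ESA 2021, LIPIcs 204, 77:1–77:19. arXiv:2107.09206.
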